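\documentclass{scrartcl}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}

\title{Enumeration of plane hypermaps with a mixed boundary by edge deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A plane hypermap is $k$-alternating when its outer contour splits into $2k$ directed paths of alternating directions. Bouttier, Eynard and Lejeune recently counted the accessibly pointed ones, for all $k$, by slice decomposition. By solving a differential equation in the vertex weight, they deduced formulas for general and for strongly connected $2$-alternating hypermaps. We give short, self-contained proofs of both theorems, based on the deletion of a single boundary edge. For the first, we record along the boundary the distances to the marked vertex, and observe that some boundary edge can always be deleted without changing them. For the second, we delete an edge and put it back one step further. This argument works for every $k$, and shows that strongly connected hypermaps obey, up to a sign, the same recursion as general ones.
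\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and motivations}

Hypermaps are maps whose faces are properly colored in black and white. Their enumeration is the combinatorial side of the two-matrix model and of the Ising model on random maps, see~\cite[Chapter~8]{Eyn16}. A boundary that touches faces of both colors is called mixed. The generating function for four boundary intervals was found by Eynard~\cite[Appendix~C]{Eyn02}, and the case of $2k$ intervals was solved by Eynard and Orantin~\cite{EO05}, by checking an ansatz against the loop equations.

Bouttier, Eynard and Lejeune~\cite{BEL26} have given a combinatorial treatment, with two theorems. The first counts accessibly pointed hypermaps. Its proof opens the map into a slice along a leftmost geodesic, cuts this slice into elementary ones, and appeals to the enumeration of elementary slices by Albenque and Bouttier~\cite{AB25}. The second theorem, on boundaries with four intervals, is deduced from the first by decomposing pointed hypermaps and integrating the resulting differential equations. Here we prove each theorem directly from the edge deletion of Tutte~\cite{Tut68}, with no slices, no cutting along geodesics and no integration.

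Several ingredients come from earlier work. Edge deletion for an arbitrary boundary condition is standard, see for instance~\cite[Proposition~3.2]{BCE26}. Labelling a hypermap by directed distances goes back to the mobiles of~\cite{BDG04}. Our product formula, Proposition~\ref{prop:product}, can be read off from the bijections of~\cite{AB25,BEL26}. What is new is its proof, which applies to the whole map the deletion that~\cite{AB25} applies to the base of an elementary slice. In Section~\ref{sec:kalt} we compare two Tutte equations so that the face weights drop out. The closest earlier work we know is that of Bourgine, Hosomichi, Kostov and Matsuo~\cite[Appendix~C]{BHKM07}, who evaluate the four-interval correlator of a matrix model directly from loop equations. We claim no novelty for this device, nor for the resulting recursion on general hypermaps. We give it a bijective form and show that it also governs strongly connected hypermaps.

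\subsection{Basic definitions and notations}

We keep the setting of~\cite{BEL26}. A \emph{hypermap} is a finite connected graph embedded in the plane, up to orientation-preserving homeomorphism, with edges oriented so that every inner face has a directed contour. Loops and multiple edges are permitted. An inner face is \emph{black} if it lies to the left of its edges and \emph{white} if it lies to their right. The \emph{weight} of a hypermap is the product of a factor $t$ per vertex, $t_d^\bullet$ per black face of degree $d$, and $t_d^\circ$ per white face of degree $d$. Generating functions belong to $\R:=\Q[\![t,t_1^\circ,t_2^\circ,\ldots,t_1^\bullet,t_2^\bullet,\ldots]\!]$.

All our hypermaps are rooted at a corner of the outer face. Starting there, walk once counterclockwise around the map, and write $\la$ when an edge is followed along its orientation and $\lb$ when it is followed against it. The result is the \emph{boundary word}. Only the map reduced to one vertex has an empty boundary word. A \emph{$k$-alternating} hypermap is a hypermap together with a factorization of its boundary word as
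\[
  \la^{p_1}\lb^{q_1}\cdots\la^{p_k}\lb^{q_k},\qquad p_i,q_i\geq0 .
\]

A vertex is \emph{accessible} if it can be reached from every vertex by a directed path. A hypermap is \emph{strongly connected} if all its vertices are accessible, and \emph{accessibly pointed} if one accessible vertex is marked. For a word $w$, we write $F(w)$, $B(w)$ and $A(w)$ for the generating functions of, respectively, all hypermaps, strongly connected hypermaps and accessibly pointed hypermaps with boundary word $w$. In $A(w)$ the marked vertex carries no weight.\footnote{This normalization is implicit in the formulas of~\cite{BEL26}: in~\eqref{eq:ak}, the map reduced to one vertex contributes $[z^0]1=1$.} Moving the root along the boundary shows that these series are \emph{cyclically invariant}: $F(uv)=F(vu)$, and likewise for $B$ and $A$. Finally we set
\[
  H_k(x_1,\ldots,x_k;y_1,\ldots,y_k):=\delta_{k,1}+\sum_{p_i,q_i\geq0}\frac{F(\la^{p_1}\lb^{q_1}\cdots\la^{p_k}\lb^{q_k})}{x_1^{p_1+1}y_1^{q_1+1}\cdots x_k^{p_k+1}y_k^{q_k+1}},
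\]
and define $B_k$ and $A_k$ by the same sum with $B$ and $A$ in place of $F$, without the term $\delta_{k,1}$.

\subsection{Main results}

Let $x(z):=\sum_{i\geq-1}a_iz^{-i}$ and $y(z):=\sum_{i\geq-1}b_iz^i$, where the $a_i,b_i\in\R$ are determined, order by order, by $b_{-1}=1$ and
\begin{equation}\label{eq:aibi}
  a_i=t\delta_{i,-1}+\sum_{d\geq1}t_d^\bullet[z^{-i}]y(z)^{d-1}\quad(i\geq-1),
  \qquad
  b_i=\sum_{d\geq1}t_d^\circ[z^{i}]x(z)^{d-1}\quad(i\geq0).
\end{equation}

\begin{thm}[{\cite[Theorem~1]{BEL26}}]\label{thm:ak}
If $w$ has $p$ letters $\la$ and $q$ letters $\lb$, then $A(w)=[z^0]x(z)^py(z)^q$. Consequently, for all $k\geq1$,
\begin{equation}\label{eq:ak}
  A_k(x_1,\ldots,x_k;y_1,\ldots,y_k)=[z^0]\frac1{\prod_{i=1}^k(x_i-x(z))(y_i-y(z))}.
\end{equation}
\end{thm}

For $k=1$, the three generating functions determine one another.

\begin{prop}[\cite{AB25,BEL26}]\label{prop:k1}
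We have $H_1=1/(1-B_1)$ and $A_1=\frac{\partial}{\partial t}\ln H_1$.
\end{prop}

The case $k=2$ reduces to the case $k=1$.

\begin{thm}[{\cite[Theorem~4]{BEL26}}]\label{thm:h2b2}
We have
\begin{align}
  H_2(x_1,x_2;y_1,y_2)&=\frac{H_1(x_1;y_1)H_1(x_2;y_2)-H_1(x_1;y_2)H_1(x_2;y_1)}{(x_1-x_2)(y_1-y_2)},\label{eq:h2}\\
  B_2(x_1,x_2;y_1,y_2)&=\frac{H_1(x_1;y_2)^{-1}H_1(x_2;y_1)^{-1}-H_1(x_1;y_1)^{-1}H_1(x_2;y_2)^{-1}}{(x_1-x_2)(y_1-y_2)}.\label{eq:b2}
\end{align}
\end{thm}

These two formulas are instances of a single recursion, which is no harder to prove for general $k$.

\begin{thm}\label{thm:rec}
Let $(\Phi_k)_{k\geq1}$ be either of the sequences $(H_k)_{k\geq1}$ and $(\delta_{k,1}-B_k)_{k\geq1}$. For $k\geq2$,
\begin{equation}\label{eq:rec}
  \Phi_k(x_1,\ldots,x_k;y_1,\ldots,y_k)=\sum_{j=1}^{k-1}\frac{f_j(y_j)g_j(y_k)-f_j(y_k)g_j(y_j)}{(x_1-x_k)(y_j-y_k)},
\end{equation}
where
\[
  f_j(y):=\Phi_j(x_1,\ldots,x_j;y_1,\ldots,y_{j-1},y),\qquad
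  g_j(y):=\Phi_{k-j}(x_{j+1},\ldots,x_k;y_{j+1},\ldots,y_{k-1},y).
\]
\end{thm}

We have not seen the statement on $B_k$ elsewhere for $k\geq3$. General formulas for $H_k$ and $B_k$ are announced in~\cite{BEL26} for a sequel, which was not available to us.

\subsection{Outline}

Section~\ref{sec:deletion} describes the deletion of a boundary edge. Theorem~\ref{thm:ak} is proved in Section~\ref{sec:access}, Proposition~\ref{prop:k1} in Section~\ref{sec:1alt}, and Theorems~\ref{thm:rec} and~\ref{thm:h2b2} in Section~\ref{sec:kalt}. The proofs of the last two theorems do not use Theorem~\ref{thm:ak}, and no proof relies on a result from the papers cited above.

\section{Bridges and edge deletion in plane hypermaps}\label{sec:deletion}

A \emph{bridge} is an edge with the same face on both sides, or equivalently an edge whose deletion disconnects the map. The contour of that face is not directed, so it is the outer face. Thus the bridges are exactly the edges read twice in the boundary word, once as $\la$ and once as $\lb$. Any other edge read as $\la$ borders a black face, and any other edge read as $\lb$ borders a white face.

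A hypermap is strongly connected if and only if it has no bridge, as noted in~\cite{BEL26}. Indeed, the origin of a bridge cannot be reached from its end, while every other edge lies on the directed contour of an inner face. So $B(w)$ counts bridgeless hypermaps.

\begin{lem}\label{lem:deletion}
Let $u$ and $v$ be words.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $d\geq1$, and consider the hypermaps with boundary word $u\la v$ in which the edge read at the displayed letter borders an inner face of degree $d$. Deleting this edge is a bijection onto the hypermaps with boundary word $u\lb^{d-1}v$, which divides the weight by $t_d^\bullet$. The inverse operation, called \emph{closing} the factor $\lb^{d-1}$, creates no bridge and destroys exactly the bridges read in this factor. The same holds with $\la$ and $\lb$ exchanged and $t_d^\circ$ in place of $t_d^\bullet$.
\item Consider the hypermaps with boundary word $\la u\lb v$ in which the two displayed letters are the two sides of a bridge. Deleting this bridge is a weight-preserving bijection onto the pairs of hypermaps with boundary words $u$ and $v$. It does not affect the other bridges.
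\end{enumerate}
\end{lem}

\begin{proof}
(i) The deletion merges a black face with the outer face. The boundary walk now follows the other $d-1$ edges of that face, against their orientation. Conversely, draw in the outer face an edge from the corner preceding $\lb^{d-1}$ to the corner following it, so as to enclose these $d-1$ sides (a loop if $d=1$). This creates a black face of degree $d$. An edge is still read twice if and only if it was read twice and neither of its sides has been enclosed. The other color is symmetric.

(ii) The walk crosses the bridge, goes around one component, crosses back, and goes around the other. Conversely, join the two root corners by an edge directed towards the component with word $u$.
\end{proof}

\section{Enumeration of accessibly pointed $k$-alternating hypermaps}\label{sec:access}

We refine $A(w)$ by the distances to the marked vertex along the boundary. The refined series is a product, and this can be checked by deleting one edge.

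\subsection{Labelled boundary words}

In a hypermap with an accessible marked vertex $o$, the \emph{height} $h(v)$ of a vertex $v$ is the minimal length of a directed path from $v$ to $o$. The \emph{slope} of an edge from $v$ to $v'$ is $h(v')-h(v)$. We have $h(o)=0$ and:
\begin{enumerate}[label=(H\arabic*)]
\item every slope is at least $-1$;
\item every vertex other than $o$ is the origin of an edge of slope $-1$.
\end{enumerate}
Conversely, suppose that an integer function $h$ on the vertices of a finite oriented graph satisfies $h(o)=0$, (H1) and (H2). Following edges of slope $-1$ from $v$, we reach $o$ in $h(v)$ steps, and by (H1) no directed path does better. So $o$ is accessible and $h$ is the height. This has two consequences.
\begin{itemize}
\item Adding an edge of slope at least $-1$ does not change the heights.
\item Deleting an edge whose removal preserves (H2) keeps $o$ accessible and does not change the heights. In particular, such an edge is not a bridge.
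\end{itemize}

Label each letter of the boundary word by the slope of its edge. This gives a \emph{labelled word} in the letters $\la_i,\lb_i$, $i\geq-1$. Since the boundary walk is closed, this word is \emph{balanced}: the labels of its $\la$'s and the labels of its $\lb$'s have the same sum. For a labelled word $\omega$, let $A(\omega)$ be the generating function of accessibly pointed hypermaps with labelled boundary word $\omega$. Let $P(\omega)\in\R$ be the product obtained by substituting $a_i$ for $\la_i$ and $b_i$ for $\lb_i$. Both are cyclically invariant.

The slopes around an inner face add up to zero, so we introduce the finite sets
\[
  S_d(\la_i):=\{\lb_{j_1}\cdots\lb_{j_{d-1}}:i+\textstyle\sum_m j_m=0\},\qquad
  S_d(\lb_i):=\{\la_{j_1}\cdots\la_{j_{d-1}}:i+\textstyle\sum_m j_m=0\}.
\]
Replacing a letter $c$ by a word of $S_d(c)$ preserves balance. Equations~\eqref{eq:aibi} now read
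\begin{equation}\label{eq:aibi2}
  a_i=t\delta_{i,-1}+\sum_{d\geq1}t_d^\bullet\sum_{\beta\in S_d(\la_i)}P(\beta)\quad(i\geq-1),\qquad
  b_i=\sum_{d\geq1}t_d^\circ\sum_{\alpha\in S_d(\lb_i)}P(\alpha)\quad(i\geq0).
\end{equation}

\subsection{A product formula}

\begin{prop}\label{prop:product}
For every balanced labelled word $\omega$, we have $A(\omega)=P(\omega)$.
\end{prop}

\begin{proof}
Both sides equal $1$ for the empty word. If a nonempty balanced word has all its labels equal to $-1$, it contains as many $\la$'s as $\lb$'s, so that some $\lb$ is cyclically followed by an $\la$. Up to rotation, every nonempty balanced word therefore falls under one of the following cases.

\medskip
\emph{Case 1: $\omega=\la_i\omega'$ with $i\geq0$.} Deleting the first edge preserves (H2), so this edge is not a bridge and the heights do not change. Conversely, closing a factor $\beta\in S_d(\la_i)$ adds an edge of slope $i$, which does not change the heights either. By Lemma~\ref{lem:deletion}(i),
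\begin{equation}\label{eq:case1}
  A(\la_i\omega')=\sum_{d\geq1}t_d^\bullet\sum_{\beta\in S_d(\la_i)}A(\beta\omega').
\end{equation}

\emph{Case 2: $\omega=\lb_i\omega'$ with $i\geq0$.} In the same way,
\begin{equation}\label{eq:case2}
  A(\lb_i\omega')=\sum_{d\geq1}t_d^\circ\sum_{\alpha\in S_d(\lb_i)}A(\alpha\omega').
\end{equation}

\emph{Case 3: $\omega=\lb_{-1}\la_{-1}\omega'$.} Let $e'$ and $e$ be the edges read at the first two letters, and $v$ the vertex visited between them. Both edges start at $v$ and have slope $-1$, so $v\neq o$. If $e=e'$, then $v$ is a leaf with an outgoing edge. Removing $v$ and $e$ leaves an arbitrary accessibly pointed hypermap with labelled word $\omega'$. If $e\neq e'$, then deleting $e$ preserves (H2), because $v$ keeps the edge $e'$, and the bijection of Case~1 applies to $e$. Hence
\begin{equation}\label{eq:case3}
  A(\lb_{-1}\la_{-1}\omega')=tA(\omega')+\sum_{d\geq1}t_d^\bullet\sum_{\beta\in S_d(\la_{-1})}A(\lb_{-1}\beta\omega').
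\end{equation}

By~\eqref{eq:aibi2} and $b_{-1}=1$, the product $P$ also satisfies~\eqref{eq:case1}, \eqref{eq:case2} and~\eqref{eq:case3}. Each term on their right-hand sides involves a balanced word and carries a factor $t$, $t_d^\bullet$ or $t_d^\circ$. So if $A$ and $P$ agree on all balanced words in total degree less than $n$, they also agree in total degree $n$. The result follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ak}]
Sum Proposition~\ref{prop:product} over the balanced labellings $\omega$ of $w$. The sum of the $A(\omega)$ is $A(w)$. The sum of the $P(\omega)$ is the expansion of $[z^0]x(z)^py(z)^q$. Summing geometric series in the $x_i^{-1}$ and $y_i^{-1}$ gives~\eqref{eq:ak}.
\end{proof}

\section{Enumeration of $1$-alternating hypermaps}\label{sec:1alt}

The case $k=1$ is the blob decomposition of~\cite{AB25}, also used in~\cite{BEL26}. We include the short argument.

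\begin{proof}[Proof of Proposition~\ref{prop:k1}]
If a hypermap with boundary word $\la^p\lb^q$ has a bridge, delete the first one met by the boundary walk. By Lemma~\ref{lem:deletion}(ii), we obtain a bridgeless hypermap with word $\la^i\lb^j$ and an arbitrary hypermap with word $\la^{p-i-1}\lb^{q-j-1}$, and this is a bijection. Hence $H_1-1=B_1+B_1(H_1-1)$, that is, $H_1=1/(1-B_1)$.

Iterating, a $1$-alternating hypermap is a chain of bridgeless pieces, each joined to the next by a bridge pointing forward. The accessible vertices are those of the last piece, so $A_1=\frac{1}{1-B_1}\frac{\partial B_1}{\partial t}=\frac{\partial}{\partial t}\ln H_1$.
\end{proof}

\section{Enumeration of $k$-alternating hypermaps for $k\geq2$}\label{sec:kalt}

Throughout this section, $\Phi$ stands for either $F$ or $-B$. We prove one identity on words for both, and then translate it into Theorem~\ref{thm:rec}.

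\subsection{Moving an edge along the boundary}

For a word $w$, set
\[
  \Phi^*(w):=\Phi(\la w)-\sum_{w=u\lb v}\Phi(u)\Phi(v),
\]
where the sum runs over the occurrences of $\lb$ in $w$.

\begin{lem}\label{lem:move}
For every word $w$, we have $\Phi^*(\lb w)=\Phi^*(w\lb)$.
\end{lem}

\begin{proof}
\emph{The case $\Phi=F$.} By Lemma~\ref{lem:deletion}(ii), $F^*(w)$ counts the hypermaps with word $\la w$ whose first edge is not a bridge. By Lemma~\ref{lem:deletion}(i), $F^*(w)=\sum_{d}t_d^\bullet F(\lb^{d-1}w)$. The claim follows because $\lb^{d-1}\lb w$ and $\lb^{d-1}w\lb$ are rotations of each other.

\medskip
\emph{The case $\Phi=-B$.} Let $N_d$ count the hypermaps with word $\la^dw$ all of whose bridges are read in the prefix $\la^d$. We compute $N:=\sum_{d\geq1}t_d^\circ N_d$ in two ways. By Lemma~\ref{lem:deletion}(i), closing a factor $\la^{d-1}$ in which all the bridges are read yields a bridgeless hypermap with a letter $\lb$ in place of that factor. As $d$ varies, each such hypermap is obtained exactly once.

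Look at the first letter of the prefix. If its edge is not a bridge, close the other $d-1$ letters; this contributes $B(\la\lb w)$. If it is a bridge, its other side gives a factorization $w=u\lb v$. Deleting it leaves a bridgeless hypermap with word $v$, and a hypermap with word $\la^{d-1}u$ whose bridges are all read in $\la^{d-1}$. Closing this factor gives the contribution $B(\lb u)B(v)$. Thus
\[
  N=B(\la\lb w)+\sum_{w=u\lb v}B(\lb u)B(v).
\]
Now look at the last letter of the prefix instead. Closing the first $d-1$ letters contributes $B(\lb\la w)=B(\la w\lb)$ when its edge is not a bridge. When it is a bridge, the two pieces have words $u$ and $v\la^{d-1}$. Thus
\[
  N=B(\la w\lb)+\sum_{w=u\lb v}B(u)B(v\lb).
\]
Add $B(\emptyset)B(w)$ to both expressions. The first becomes $-\Phi^*(\lb w)$ and the second $-\Phi^*(w\lb)$.
\end{proof}

\subsection{From words to generating functions}

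\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Put $X_i:=\sum_{p\geq0}\la^px_i^{-p-1}$ and $Y_i:=\sum_{q\geq0}\lb^qy_i^{-q-1}$, and extend $\Phi$ and $\Phi^*$ linearly. The sequence associated with $\Phi$ in the theorem is $\Phi_k=\delta_{k,1}+\Phi(X_1Y_1\cdots X_kY_k)$. We have
\begin{equation}\label{eq:resolvent}
  \la X_i=X_i\la=x_iX_i-1,\qquad Y_jY_k=Y_kY_j=\frac{Y_k-Y_j}{y_j-y_k}.
\end{equation}
Moreover, cutting $Y_j$ at one of its letters $\lb$, in all possible ways, leaves a factor $Y_j$ on each side of the cut.

Let $W:=X_1Y_1\cdots Y_{k-1}X_k$. For $1\leq j\leq k-1$, write $W=U_jY_jV_j$, where $U_j$ ends with $X_j$ and $V_j$ starts with $X_{j+1}$. By the definition of $\Phi^*$ and cyclic invariance,
\begin{align*}
  \Phi^*(WY_k)&=\Phi(\la WY_k)-\Phi(WY_k)\Phi(Y_k)-\sum_{j=1}^{k-1}\Phi(U_jY_j)\,\Phi(V_jY_jY_k),\\
  \Phi^*(Y_kW)&=\Phi(W\la Y_k)-\Phi(WY_k)\Phi(Y_k)-\sum_{j=1}^{k-1}\Phi(U_jY_jY_k)\,\Phi(V_jY_j).
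\end{align*}
The left-hand sides are equal, by repeated use of Lemma~\ref{lem:move}. By~\eqref{eq:resolvent}, we have $\la W=x_1W-Y_1V_1$ and $W\la=x_kW-U_{k-1}Y_{k-1}$. Subtracting the two lines therefore gives
\[
  (x_1-x_k)\Phi_k=\sum_{j=1}^{k-1}\Big[\big(\delta_{j,1}+\Phi(U_jY_j)\big)\Phi(V_jY_jY_k)-\Phi(U_jY_jY_k)\big(\delta_{j,k-1}+\Phi(V_jY_j)\big)\Big].
\]
By~\eqref{eq:resolvent} again, the $j$-th term equals
\[
  f_j(y_j)\,\frac{g_j(y_k)-g_j(y_j)}{y_j-y_k}-\frac{f_j(y_k)-f_j(y_j)}{y_j-y_k}\,g_j(y_j)
  =\frac{f_j(y_j)g_j(y_k)-f_j(y_k)g_j(y_j)}{y_j-y_k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:h2b2}]
Take $k=2$ in~\eqref{eq:rec}, so that $f_1(y)=\Phi_1(x_1;y)$ and $g_1(y)=\Phi_1(x_2;y)$. The first sequence gives~\eqref{eq:h2}. For the second, we have $\Phi_2=-B_2$ and $\Phi_1=1-B_1=H_1^{-1}$ by Proposition~\ref{prop:k1}, which gives~\eqref{eq:b2}.
\end{proof}

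\begin{rem}
In terms of coefficients, the identity behind~\eqref{eq:h2} is
\[
  F(\la^{p+1}\lb^q\la^r\lb^s)-\sum_{i+j=q-1}F(\la^p\lb^i)F(\la^r\lb^{j+s})
  =F(\la^{p}\lb^q\la^{r+1}\lb^s)-\sum_{i+j=q-1}F(\la^p\lb^{i+s})F(\la^r\lb^{j}).
\]
Each side counts hypermaps in which the edge read at the extra letter $\la$, adjacent to $\lb^s$, is not a bridge with its other side in $\lb^q$. The bijection moves this edge from one end of $\lb^s$ to the other. If the edge borders a black face of degree $d$, delete it and close the $d-1$ letters at the opposite end of the resulting factor $\lb^{s+d-1}$. If it is a bridge, detach it with the component it carries and reattach them at the opposite end.
\end{rem}

\section{Conclusion}

Both theorems of~\cite{BEL26} follow from the deletion of one boundary edge. The symmetry of $A_k$ in the $x_i$ and in the $y_i$ comes from the product formula of Proposition~\ref{prop:product}, which ignores the order of the letters. The resemblance between~\eqref{eq:h2} and~\eqref{eq:b2} persists for all $k\geq2$. Iterating~\eqref{eq:rec} writes $H_k$ as a polynomial in the $H_1(x_i;y_j)$, with coefficients rational in the $x_i$ and $y_j$, and $-B_k$ is the same polynomial evaluated at the $H_1(x_i;y_j)^{-1}$. We have not revisited the closed forms of $H_1$ as an exponential and as a resultant, for which we refer to~\cite{AB25,BEL26}.

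\end{document}
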